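\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\CH}{{\bf CH}}
\newcommand{\RH}{{\bf RH}}
\newcommand{\PP}{{\bf P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gh}{\widehat{\Gamma}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Real Loci of Ball Quotients and Real Hyperbolic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real locus of a complex ball quotient is assembled from pieces of real
hyperbolic space. We determine exactly when the pieces close up to a
hyperbolic orbifold, for an arbitrary lattice and an arbitrary discriminant.
They always do if no mirror has order two or four. For arithmetic ball
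quotients defined by Hermitian forms we compute the trace field of the
resulting real lattice. Exactly six Deligne--Mostow moduli spaces of dimension
at least four have hyperbolic real loci. Among them are binary forms of degree
twelve and a nonarithmetic example of dimension six.
\end{abstract}

\maketitle

\section{Results}

Allcock, Carlson and Toledo \cite{ACT03,ACT10} built the moduli space of stable
real cubic surfaces from five pieces of real hyperbolic four-space, cut out of
the ball quotient that parametrizes complex cubic surfaces. Unexpectedly, the
pieces close up to a complete hyperbolic orbifold, and its lattice is not
arithmetic. The pieces also close up for binary sextics \cite{ACT06} and
quintics \cite{dGF5}, but Chu \cite{Chu} found that they do not for binary
octics. De Gaay Fortman \cite{dGF} extended the positive result to all
dimensions, for a class of arithmetic ball quotients whose discriminant
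hyperplanes cross at right angles. In this note we decide the question for
every ball quotient. Neither arithmeticity nor orthogonality is needed, and the
answer can be read from the list of finite subgroups of $O(3)$.

Let $B=\CH^n$, $n\ge2$. An \emph{anti-involution} is an antiholomorphic
isometry $\chi$ of order two. Its fixed set $B^\chi$ is a copy of $\RH^n$, and
we scale the metric so that $B^\chi$ has curvature $-1$. Let $\Gh$ be a lattice
in the full isometry group of $B$ that contains an anti-involution, and let
$\Gamma$ be its holomorphic subgroup. A \emph{discriminant} is a
$\Gh$-invariant set $\calH$ of complex hyperplanes, called \emph{mirrors},
together with a nontrivial subgroup $R_H\subset\Gamma$ fixing each mirror $H$
pointwise, such that $\gamma R_H\gamma^{-1}=R_{\gamma H}$ for $\gamma\in\Gh$.
The group $R_H$ is finite cyclic, and we call its order the \emph{order} of $H$.
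In a moduli problem the mirrors represent singular varieties and $R_H$ is the
local monodromy. For $x\in B$, let $W_x$ be the finite group generated by the
$R_H$ with $x\in H$.

Following \cite{ACT10,dGF}, we define the \emph{real locus} as
\begin{equation}\label{eq:M}
 \M=\Gamma\Big\backslash\Bigl(\,\coprod_\chi B^\chi\Big/\!\sim\Bigr),
 \qquad (x,\chi)\sim(x,\chi')\iff \chi'\in W_x\chi .
\end{equation}
Here $\chi$ runs over the anti-involutions in $\Gh$, and
$\gamma(x,\chi)=(\gamma x,\gamma\chi\gamma^{-1})$. We give $\M$ the path metric
induced by the $B^\chi$. For cubic surfaces, $\M$ is the moduli space of stable
real surfaces. We say that a component of $\M$ is \emph{hyperbolic} if it is
isometric to $\Lambda\backslash\RH^n$ for a lattice $\Lambda\subset PO(n,1)$.

Call $[x,\chi]\in\M$ a \emph{wall point} if $x$ lies on exactly one mirror.
Call it a \emph{ridge point} if the mirrors through $x$ intersect in a subspace
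$Z$ of complex codimension two and the stabilizer $\Gamma_x$ fixes $Z$
pointwise. At a ridge point, $W_x$ and $\chi$ act on the sphere of complex lines
normal to $Z$. They generate there a finite subgroup of $O(3)$ containing a
reflection, which we call the \emph{type} of the point. The possible types are
listed in Table~\ref{tab:angles}.

We will see that, transverse to the ridge, $\M$ is the quotient of a
two-dimensional cone of some angle $\theta$ by the finite group
\[
 A=\{\gamma\in\Gamma_x:\ \gamma\chi\gamma^{-1}\in W_x\chi\}/W_x .
\]
Let $c$ be the order of the group of rotations of the cone that $A$ induces. In
a moduli problem $A$ is the group of real automorphisms of the variety, so
usually $c=1$.

\begin{theorem}\label{thm:main}
The real locus $\M$ is a complete hyperbolic cone-manifold, possibly with
boundary, with finite volume and finitely many components. The angle $\theta$
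at a ridge point depends only on the type, and is given by
Table~\ref{tab:angles}. A component of $\M$ is hyperbolic if and only if
\begin{enumerate}
\item it has no ridge point of type $O_h$, and
\item $m+1$ divides $2c$ at each of its ridge points of type $D_{mh}$, $m\ge2$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{clccc}
Type & Rotation subgroup & Its order & Reflections & $\theta$\\ \hline
$C_{mv}$ & cyclic & $m$ & $m$ & $2\pi$\\
$C_{mh}$ & cyclic & $m$ & $1$ & $2\pi/m$\\
$D_{md}$ & dihedral & $2m$ & $m$ & $\pi$\\
$T_d$ & tetrahedral & $12$ & $6$ & $\pi$\\
$T_h$ & tetrahedral & $12$ & $3$ & $\pi/2$\\
$I_h$ & icosahedral & $60$ & $15$ & $\pi/2$\\ \hline
$D_{mh}$ & dihedral & $2m$ & $m+1$ & $(m+1)\pi/m$\\
$O_h$ & octahedral & $24$ & $9$ & $3\pi/4$\\ \hline
\end{tabular}
\medskip
\caption{The types, in Schoenflies notation, with $m\ge2$ in the dihedral rows.
The groups $D_{mh}$, $T_d$, $O_h$, $I_h$ are generated by reflections in the
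sides of the spherical triangles $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.
For these, $\theta$ is the perimeter of the triangle.}
\label{tab:angles}
\end{table}

Orthogonal mirrors give the first two rows of the table, so the theorem
contains the gluing theorems of \cite{ACT10} and \cite{dGF}. Chu's octics have
ridge points of type $O_h$. The remaining rows give a simple sufficient
condition that says nothing about how the mirrors meet.

\begin{corollary}\label{cor:24}
If no mirror has order $2$ or $4$, then every component of $\M$ is hyperbolic.
\end{corollary}

Next we describe the lattices that arise. Let $E\subset\C$ be a CM field with
real subfield $F$. Let $h$ be a Hermitian form on $E^{n+1}$ that has signature
$(n,1)$ and is definite at the other real places of $F$.

\begin{theorem}\label{thm:arith}
Suppose that $n\ge4$ and that $\Gamma$ is commensurable with the group of
integral points of $PU(h)$. Let $\Lambda\backslash\RH^n$ be a hyperbolic
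component of $\M$, and let $m_1,\dots,m_s$ be the orders of the mirrors at its
wall points. Put
\[
 K=E\bigl(e^{\pi i/m_1},\dots,e^{\pi i/m_s}\bigr)\cap\R .
\]
\begin{enumerate}
\item The adjoint trace field of $\Lambda$ is $K$. Moreover, $\Lambda$ is
conjugate into the $K$-points of an $F$-form of $PO(n,1)$ that is compact at the
other real places of $F$.
\item If $K\ne F$, then $\Lambda$ is not arithmetic.
\item If every $m_j$ is odd, then $\Lambda$ is arithmetic. In fact it is the
centralizer in $\Gamma$ of a single anti-involution.
\end{enumerate}
\end{theorem}

For cubic surfaces $E=\Q(\sqrt{-3})$ and the mirrors have order six. Thus
$K=\Q(\sqrt3)$, and nonarithmeticity follows without finding a fundamental
domain. Part (1) also shows that the Galois conjugate of the invariant quadratic
form is again Lorentzian, rather than of signature $(3,2)$ as stated in the
announcement \cite{ACT03}. This does not affect the conclusion drawn there.

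There are nonarithmetic examples with non-orthogonal mirrors in every dimension
$n\ge4$. Let $\omega=e^{2\pi i/3}$. Take the orthogonal sum of the standard
Hermitian lattice $\Z[\omega]^{n-2,1}$ and the lattice with basis $r_1,r_2$,
where $h(r_j,r_j)=3$ and $h(r_1,r_2)=\sqrt{-3}$. Let $\Gh$ be its projective
group of linear and antilinear isometries. Take as mirrors all hyperplanes whose
pointwise stabilizer has order $3$ or $6$, with $R_H$ that stabilizer. The
mirrors $r_1^\perp$ and $r_2^\perp$ meet obliquely, and
Corollary~\ref{cor:24} applies. Let $\chi$ conjugate the standard coordinates,
fix $r_1$ and negate $r_2$. The component containing $B^\chi$ has walls of
order six, coming from the standard basis vectors of norm one. Its lattice is
therefore nonarithmetic.

Finally we turn to weighted points on the line. Fix weights
$\mu_1,\dots,\mu_N\in(0,1)$ with sum $2$, where $N\ge5$. Points of equal weight
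are not distinguished from one another. A configuration is \emph{stable} if the
total weight at each point of $\PP^1$ is less than $1$. For weights $a,b$ of two
of the points, with $a+b<1$, put
\begin{equation}\label{eq:k}
 k(a,b)=\frac1{1-a-b}\quad(a\ne b),\qquad k(a,a)=\frac2{1-2a}.
\end{equation}
We call $\mu$ \emph{integral} if all these numbers are integers. In that case
the moduli space of stable configurations is a ball quotient of dimension
$n=N-3$ \cite{DM,Mostow,Thurston}. Let $\M_\mu^\R$ be the moduli space of stable
configurations equipped with an antiholomorphic involution of $\PP^1$ preserving
them. (The antipodal involution is allowed, and contributes separate
components.) We will identify $\M_\mu^\R$ with the real locus \eqref{eq:M}.

\begin{theorem}\label{thm:DM}
Let $\mu$ be integral and $N\ge7$. All components of $\M_\mu^\R$ are hyperbolic
if and only if $\mu$ is one of the six systems in Table~\ref{tab:DM}. In four
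cases all the lattices are arithmetic. In the other two, $\M_\mu^\R$ is
connected and its lattice is nonarithmetic, with trace field $\Q(\sqrt3)$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{lccl}
$6\mu$ & Dimension & Orders of mirrors & Real lattices\\ \hline
$1^{12}$ & 9 & 3 & arithmetic\\
$1^9\,3$ & 7 & 3 & arithmetic\\
$1^8\,4$ & 6 & 3, 6 & nonarithmetic\\
$1^7\,5$ & 5 & 3 & arithmetic\\
$1^6\,3^2$ & 5 & 3 & arithmetic\\
$1^5\,3\,4$ & 4 & 3, 6 & nonarithmetic\\ \hline
\end{tabular}
\medskip
\caption{Exponents denote repeated weights.}
\label{tab:DM}
\end{table}

The integral systems of $N\ge5$ equal weights are those with $N=5,6,8,12$. The
first row settles the one case not treated in \cite{dGF5,ACT06,Chu}: the moduli
space of stable real binary forms of degree twelve is an arithmetic quotient of
$\RH^9$. The third row is a real moduli problem of dimension six uniformized by
a nonarithmetic lattice. For labelled points that are all real, the pieces are
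the orthoschemes of Bavard and Ghys \cite{BG}. In that setting Fillastre
\cite{Fillastre} expressed the cone angles as sums of dihedral angles and found
some orbifold cases.

Two limitations should be kept in mind. When the criterion of
Theorem~\ref{thm:main} fails, we assert only that the natural metric is not that
of a hyperbolic orbifold; other metrics on the same space are not considered.
Also, the lattices of Theorem~\ref{thm:arith} are all pseudo-arithmetic in the
sense of Emery and Mila \cite{EM}, like those of Gromov and Piatetski-Shapiro
\cite{GPS}. So these ball quotients cannot yield higher-dimensional analogues of
Kolpakov's recent examples \cite{Kolpakov}.

\section{About the proofs}

The earlier gluing theorems were proved by describing the pieces and fitting
them together. Here the pieces are never identified. Invariant theory shows that
the local models of $\M$ are manifolds, and their cone angles are found by
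counting anti-involutions. For Theorem~\ref{thm:arith} we realize the Galois
conjugates of $\Lambda$ by maps that fold $\RH^n$ along walls. The use of
folding maps to shorten geodesics is borrowed from Gu\'eritaud, Kassel and Wolff
\cite{GKW}. Trace fields of gluings along disjoint hypersurfaces were computed
by Mila \cite{Mila}.

We use two classical facts about a finite group $W$ generated by complex
reflections \cite{LT}. Its ring of invariants is a polynomial ring
(Shephard--Todd, Chevalley). The stabilizer of any vector is generated by the
reflections of $W$ that fix it (Steinberg).

\subsection{Local models}

Fix $x\in B$ and write $W=W_x$ and $T=T_xB$. Choose a ball $U$ about $x$ that
meets only the mirrors through $x$, and is disjoint from $\gamma U$ for
$\gamma\in\Gh-\Gh_x$. The exponential map identifies $U$ equivariantly with a
ball in $T$, on which $\Gh_x$ acts by linear and antilinear isometries.

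\begin{lemma}\label{lem:stab}
For $y\in U$, the group $W_y$ is the stabilizer of $y$ in $W$.
\end{lemma}

\begin{proof}
By Steinberg's theorem it is enough to show that every reflection $s\in W$ lies
in some $R_H$. Let $H_0$ be the fixed hyperplane of $s$, and let $P$ be a product
of linear forms defining the hyperplanes in its $W$-orbit. Then
$P\circ w=\phi(w)P$ for a character $\phi$ of $W$.

A reflection $t$ fixes its hyperplane pointwise. So if it multiplies a
polynomial not vanishing identically on that hyperplane by a scalar, the scalar
is $1$. It follows that $\phi(t)=\det t$ if the hyperplane of $t$ is in the
orbit of $H_0$, and $\phi(t)=1$ otherwise.

Now $W$ is generated by the $R_H$, and $\phi(s)=\det s\ne1$. Hence $H_0\in\calH$
and $\phi(W)=\det R_{H_0}$. A unitary reflection is determined by its hyperplane
and its determinant, so $s\in R_{H_0}$.
\end{proof}

\begin{lemma}\label{lem:chart}
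Let $g\in\Gh_x$ be antiholomorphic, with $g^2\in W$. Put $C=Wg$, and let
$\sigma$ be the involution of $T/W$ induced by $g$.
\begin{enumerate}
\item There are homogeneous invariants $f_1,\dots,f_n$ that identify $T/W$ with
$\C^n$ and $\sigma$ with complex conjugation.
\item The fixed set $\R^n$ is the union of the images of the spaces $T^\chi$,
where $\chi$ runs over the anti-involutions in $C$. In particular $C$ contains
an anti-involution.
\item Points $y\in U^\chi$ and $y'\in U^{\chi'}$, with $\chi,\chi'\in C$, have
the same image if and only if $w(y,\chi)\sim(y',\chi')$ for some $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\mapsto\overline{f\circ g}$ is an antilinear involution of the graded
ring of invariants. So the homogeneous generators can be chosen to be fixed by
it, which proves (1).

The image of the mirrors is a proper algebraic subset of $\C^n$, so its
complement meets $\R^n$ in a dense set. Let $y\in T$ lie over a point of that
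set. Then $gy\in Wy$, so some $\chi\in C$ fixes $y$. The element $\chi^2\in W$
also fixes $y$, and $y$ lies on no mirror, so $\chi^2=1$. Since $T\to T/W$ is
proper, the union in (2) is closed. Being dense, it is all of $\R^n$.

For (3), suppose $y'=wy$. Then $w\chi w^{-1}$ and $\chi'$ lie in $C$ and fix
$y'$. By Lemma~\ref{lem:stab} they differ by an element of $W_{y'}$. The
converse is clear.
\end{proof}

If $(y,\chi')\sim(y,\chi'')$ and $y\in U$, then $W\chi'=W\chi''$. So the part of
$\M$ lying over $U$ breaks up according to cosets. By Lemma~\ref{lem:chart}, a
neighborhood of $[x,\chi]$ is
\begin{equation}\label{eq:chart}
 (U/W)^\sigma/A ,
\end{equation}
where $\sigma$ comes from the coset $C=W\chi$ and $A$ is defined as in
Section~1. We call $(U/W)^\sigma$ the \emph{chart} at this point.

Let $L$ be the union of the unit spheres of the $T^{\chi'}$, for
anti-involutions $\chi'\in C$, modulo $W$. Each $B^{\chi'}$ is totally geodesic
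of curvature $-1$, so the chart is a ball in the hyperbolic cone over $L$.
Choose a $\Gh_x$-invariant geodesic triangulation of the unit sphere of $T$ in
which the fixed set of every element is a subcomplex. After subdivision, $L$ and
$L/A$ are spherical simplicial complexes. Thus $\M$ is a hyperbolic
cone-manifold.

By Lemma~\ref{lem:chart}, $L$ is the quotient of $\R^n-\{0\}$ by a weighted
scaling action of the positive reals. So it is homeomorphic to $S^{n-1}$. In
particular each simplex of codimension one in $L$ lies on two top simplices, and
the link of each simplex of higher codimension is connected. In $L/A$ the same
is true, with ``two'' replaced by ``one or two''.

The map $\M\to\Gamma\backslash B$ is proper, by \eqref{eq:chart}, and does not
increase distances. Hence $\M$ is complete.

To bound the volume, take a $\Gh$-invariant family of disjoint horoballs whose
complement has compact quotient. The part of $\M$ over this complement is
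compact. If $B^\chi$ meets one of the horoballs, then $\chi$ preserves that
horoball, so $B^\chi$ contains the rays from the points of intersection to its
center. The rest of $\M$ is therefore swept out by rays issuing from a compact
set, with cross-sectional area decaying like $e^{-(n-1)t}$. So $\M$ has finite
volume and finitely many components.

\subsection{The cone angles}

The following is the principle behind Poincar\'e's polyhedron theorem, in the
form given by Thurston \cite[Theorem 4.1]{Thurston}. We recall the argument,
since $\M$ may have boundary. It uses two standard facts \cite{Lange,Ratcliffe}.
First, a complete connected length space that is locally isometric to finite
quotients of $S^d$ ($d\ge2$), or of $\RH^d$, is a global quotient of that space
by a discrete group. Second, an isometry between quotients of balls by finite
groups, matching the centers, lifts to an isometry of the balls.

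\begin{lemma}\label{lem:poincare}
A component of $\M$ is hyperbolic if and only if the link transverse to each of
its faces of codimension two is a circle of length $2\pi/j$ or an arc of length
$\pi/j$, for some positive integer $j$.
\end{lemma}

\begin{proof}
In a quotient of $\RH^n$, such a link is a quotient of the unit circle by a
finite group. This gives necessity. Conversely, we show by induction that each
$d$-dimensional link is a quotient of $S^d$ by a finite group. For $d=0$ the
link is one or two points, and for $d=1$ the claim is the hypothesis. For
$d\ge2$ the link is compact and connected, and by induction it is locally
isometric to finite quotients of $S^d$. So it is a global quotient. Thus the
component is locally isometric to finite quotients of $\RH^n$. It is complete
and has finite volume, so it is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
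Let $[x,\chi]$ be an interior point of a face of codimension two, and let
$S\subset T^\chi$ be the tangent space of the face. By the choice of
triangulation, $\Gamma_x$ fixes $S$, and hence its complex span. Let
$V\cong\C^2$ be the orthogonal complement of this span. Either $x$ lies on at
most one mirror, or $[x,\chi]$ is a ridge point. Conversely, at any ridge point
we have the same decomposition, with $S$ the real part of the tangent space of
$Z$.

The group $W$ acts faithfully on $V$. For each anti-involution $\chi'\in W\chi$
we have $T^{\chi'}=S\oplus V^{\chi'}$. So the transverse link in the chart is
the union of the unit circles of the real planes $V^{\chi'}$, modulo $W$. Each
of these circles meets the mirrors in finitely many points. Away from those
points the circles are disjoint and $W$ acts freely, because a vector fixed by a
nontrivial element of $W$ lies on a mirror. The length of the link is therefore
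\begin{equation}\label{eq:angle}
 \theta=\frac{2\pi\nu}{|W|},
\end{equation}
where $\nu$ is the number of anti-involutions in $W\chi$.

Let $\overline W\subset SO(3)$ be the image of $W$ acting on $\PP(V)=S^2$. The
kernel is the group $W_0$ of scalars in $W$. An anti-involution of $V$ acts on
$S^2$ as a reflection. Conversely, an antiunitary map that acts as a reflection
has the form $\lambda\chi_1$, where $\chi_1$ is an anti-involution and
$|\lambda|=1$. Its square is $\lambda\bar\lambda=1$, so it too is an
anti-involution. Hence $\nu=r|W_0|$, where $r$ is the number of reflections in
the subgroup of $O(3)$ generated by $\overline W$ and $\chi$. So
\[
 \theta=2\pi r/|\overline W| .
\]
The finite subgroups of $O(3)$ that contain a reflection are those of
Table~\ref{tab:angles} (see \cite{CS}), and the last column of the table
follows. If $x$ lies on at most one mirror, then every element of $W\chi$ is an
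anti-involution, and $\theta=2\pi$.

In $\M$ itself, the transverse link is a circle of length $\theta/c$ or an arc
of length $\theta/2c$. By Lemma~\ref{lem:poincare}, a component is hyperbolic
exactly when $2\pi c/\theta$ is always an integer. This is automatic if
$\theta=2\pi$, and in the first six rows of the table. For type $D_{mh}$ the
number is $2mc/(m+1)$, which is an integer exactly when $m+1$ divides $2c$.

For type $O_h$ the number is $8c/3$, so it remains to show that $c\le2$. An
element of $\Gamma_x$ normalizes $W$, and the octahedral group is its own
normalizer in $SO(3)$. So modulo $W$, each element of $A$ acts on $V$ as a
scalar $\lambda$. In coordinates on $V/W$ chosen as in Lemma~\ref{lem:chart}(1),
of degrees $d_1$ and $d_2$, it acts by the diagonal matrix
$(\lambda^{d_1},\lambda^{d_2})$. It preserves $\R^2$, so both entries are
$\pm1$. Thus $A$ acts through a group of exponent at most two, and $c\le2$.
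\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:24}]
At a ridge point, each $R_H\subset W$ maps isomorphically to a cyclic subgroup
of $\overline W$, and these subgroups generate $\overline W$. Any family of
cyclic subgroups generating a dihedral group includes one of order $2$. Any
family generating the octahedral group includes one of order $2$ or $4$, since
the rotations of order $3$ generate only the tetrahedral group. So the types
$D_{mh}$ and $O_h$ do not occur.
\end{proof}

\subsection{Galois conjugates}

We now prove Theorem~\ref{thm:arith}. Let $G$ be the adjoint $F$-group $PU(h)$.
Since $\Gh$ commensurates an arithmetic subgroup of $G$, it acts by $F$-rational
automorphisms of $G$, and $\Gamma\subset G(F)$ \cite{Borel}. Let $H$ be a mirror
of order $m$. A generator of $R_H$ is represented by an $E$-linear map having
two eigenvalues, of different multiplicities $n$ and $1$. So $H$ is defined over
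$E$, and $e^{2\pi i/m}\in E$.

It follows that $E'=E(e^{\pi i/m_1},\dots,e^{\pi i/m_s})$ is a multiquadratic
extension of $E$. It is a CM field, so $K$ is totally real, $E'=EK$, and
$\Gal(K/F)=\Gal(E'/E)$. For a mirror $H$ of order $m\in\{m_1,\dots,m_s\}$, let
\[
 u_H\in G(K)
\]
be the complex reflection in $H$ that multiplies the normal direction by
$-e^{\pi i/m}$. Then $u_H^2\in R_H$. If $m$ is odd, then $u_H\in R_H$.

Let $p:\RH^n\to\Lambda\backslash\RH^n\subset\M$ be the quotient map. Remove from
$\RH^n$ the points lying over mirrors, and call the components of the remainder
\emph{chambers}. Points lying over two or more mirrors form a set of codimension
at least two. So any two chambers are joined by a path that leaves the chambers
only finitely often, each time at a point over a wall point.

Choose an anti-involution $\chi_0\in\Gh$ with $B^{\chi_0}$ mapping into our
component, and identify $\RH^n$ with $B^{\chi_0}$. A \emph{frame} for a chamber
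is a holomorphic isometry $g$ of $B$ such that $g\chi_0g^{-1}\in\Gh$ and
\[
 p(z)=[\,gz,\ g\chi_0g^{-1}]
\]
for all $z$ in the chamber. Frames exist locally, by \eqref{eq:chart} and the
lifting of isometries, because an isometry between real forms of $B$ extends
uniquely to a holomorphic isometry of $B$. Two local frames differ by left
multiplication by an element of $\Gamma$. So a local frame is a frame for the
whole chamber. We choose the identification $\RH^n=B^{\chi_0}$ so that the
identity is a frame for one chamber.

\begin{lemma}\label{lem:cross}
Suppose that two chambers meet at a point $y$ lying over a wall point. If $g$ is
a frame for one of them, and $H$ is the mirror through $gy$, then $u_Hg$ is a
frame for the other.
\end{lemma}

\begin{proof}
Put $\chi=g\chi_0g^{-1}$. Choose a coordinate $z$ normal to $H$ in which $\chi$
is complex conjugation and the image of the first chamber has $z>0$. The normal
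coordinate of the chart is $z^m\in\R$. Its positive half is the image of the ray
$z>0$. Its negative half is the image of the ray $e^{\pi i/m}\R_{>0}$, which is
$u_H$ applied to the ray $z<0$. So the chart is isometric to a ball in $B^\chi$,
by the map that is the identity on one half and $u_H$ on the other. Lifting $p$
to this chart gives the lemma.
\end{proof}

By the lemma, every frame lies in $G(K)$. Regard $\lambda\in\Lambda$ as a
holomorphic isometry of $B$ commuting with $\chi_0$. If $g$ is a frame at $z$ and
$g'$ is a frame at $\lambda z$, then $g'\lambda$ is a frame at $z$. Hence
\begin{equation}\label{eq:hol}
 g'\lambda=\gamma g\quad\text{for some }\gamma\in\Gamma .
\end{equation}
So $\Lambda\subset O(K)$, where $O$ is the $F$-subgroup of $G$ centralizing
$\chi_0$. We have $O(\R)=PO(n,1)$, and $O$ is compact at the other real places
of $F$ because $G$ is. In particular the adjoint trace field $K_0$ of $\Lambda$
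is contained in $K$.

If every $m_j$ is odd, then Lemma~\ref{lem:cross} shows that the identity is a
frame for every chamber. By \eqref{eq:hol}, $\Lambda\subset\Gamma\cap O(\R)$.
Conversely, each element of $\Gamma\cap O(\R)$ preserves the fibers of $p$, and
so lies in $\Lambda$. Thus $\Lambda$ is the centralizer of $\chi_0$ in $\Gamma$,
which is an arithmetic subgroup of $O$. This proves (3).

To prove that $K_0=K$, let $\tau:K\to\R$ be an embedding that is the identity on
$K_0$. We must show that $\tau$ is the identity. For $\lambda\in\Lambda$, the
maps $\Ad\lambda$ and $\Ad\lambda^\tau$ have the same eigenvalues, since all
their powers have the same traces. If $\tau$ were nontrivial on $F$, then
$\Lambda^\tau$ would lie in a compact group. This is impossible, because
$\Lambda$ contains hyperbolic elements. So $\tau\in\Gal(K/F)=\Gal(E'/E)$, and
$\lambda^\tau\in PO(n,1)$. The largest modulus of an eigenvalue of $\Ad\lambda$
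is $e^{\ell(\lambda)}$, where $\ell$ is the translation length. Therefore
\begin{equation}\label{eq:length}
 \ell(\lambda^\tau)=\ell(\lambda)\quad\text{for all }\lambda\in\Lambda .
\end{equation}

On a chamber with frame $g$, define
\[
 f(z)=(g^\tau)^{-1}g\,z .
\]
This does not depend on the frame, because $\tau$ fixes $\Gamma$. The element
$g\chi_0g^{-1}\in\Gh$ is also fixed by $\tau$. So $(g^\tau)^{-1}g$ commutes with
$\chi_0$ and is an isometry of $\RH^n$. From \eqref{eq:hol} we get
$f(\lambda z)=\lambda^\tau f(z)$.

On crossing a wall, $(g^\tau)^{-1}g$ is replaced by
$(g^\tau)^{-1}(u_H^\tau)^{-1}u_H\,g$. The factor $(u_H^\tau)^{-1}u_H$ is trivial
if $\tau$ fixes $e^{\pi i/m}$. Otherwise $\tau$ negates $e^{\pi i/m}$, and the
factor is the reflection of order two in $H$. So $f$ is continuous across the
wall, and either continues as the same isometry or folds along it. Thus $f$
extends to a $1$-Lipschitz map $\RH^n\to\RH^n$.

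Suppose $\tau\ne1$. Then $f$ folds along some wall. The axes of hyperbolic
elements of a lattice are dense among all geodesics. So some $\lambda\in\Lambda$
has an axis that crosses this wall transversely, at a point where $f$ is locally
a simple fold. Take nearby points $a,b$ of the axis on opposite sides of the
wall, with $b$ between $a$ and $\lambda a$. Then $d(fa,fb)<d(a,b)$, and so
\[
 \ell(\lambda^\tau)\le d\bigl(f(a),f(\lambda a)\bigr)
 <d(a,b)+d(b,\lambda a)=\ell(\lambda).
\]
This contradicts \eqref{eq:length}, and proves (1).

Finally, for $n\ge4$ the group $PO(n,1)$ is absolutely simple. The ambient group
of an arithmetic lattice in it is compact at every archimedean place of the
adjoint trace field except the identity (see \cite[\S12]{DM}). The ambient group
of $\Lambda$ is $O$, regarded over $K$, and it is noncompact at every place
above the identity place of $F$. If $K\ne F$ there is more than one such place.
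This proves (2). \qed

\subsection{Points on the line}

Let $\mu$ be integral. We use the following facts from \cite{DM,Mostow} and
\cite[Theorem 0.2]{Thurston}. The moduli space of stable configurations is
$\Gamma\backslash B$ for a lattice $\Gamma$. The configurations with coincident
points form the image of a set $\calH$ of hyperplanes, and off this set the
identification is an isomorphism of orbifolds. A small loop around the locus
where points of weights $a$ and $b$ coincide has as monodromy a complex
reflection through the angle $2\pi/k(a,b)$. We let $R_H$ be the group it
generates. Complex conjugation of configurations induces an antiholomorphic
isometry of $\Gamma\backslash B$, and its lifts extend $\Gamma$ to a group
$\Gh$.

\begin{lemma}\label{lem:moduli}
The space $\M_\mu^\R$ is the real locus \eqref{eq:M} of this discriminant.
\end{lemma}

\begin{proof}
Let $P$ be a stable configuration and $x\in B$ a point above it. Let $G_P$ be
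the finite group of holomorphic and antiholomorphic M\"obius transformations
preserving $P$. Let $D\subset\C^n$ be a small $G_P$-invariant ball parametrizing
the deformations of $P$, and $D_0\subset D$ the set of configurations of
distinct points. The action of $G_P$ on $D$ is faithful, because $N\ge5$.

The covering of $D_0$ induced by $B-\calH$ has a component $U-\calH$, where $U$
is a neighborhood of $x$. Its deck group is the monodromy group of $D_0$. Since
$D$ is simply connected, this group is generated by loops around $D-D_0$, so it
equals $W_x$. Hence $D=U/W_x$. Also $G_P=\Gh_x/W_x$, since each of these is the
deck group of $D_0$ over its image in the orbifold $\Gh\backslash(B-\calH)$.

So the antiholomorphic involutions $\sigma\in G_P$ are exactly the cosets $C$ of
Lemma~\ref{lem:chart}. A neighborhood of $(P,\sigma)$ in $\M_\mu^\R$ is
$D^\sigma$ modulo the holomorphic elements of $G_P$ that commute with $\sigma$.
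This is \eqref{eq:chart}.
\end{proof}

At a ridge point the configuration has either two double points or one triple
point. In the first case the discriminant has normal crossings in $D$. Then $W$
is abelian, being generated by two commuting reflections, so $\overline W$ is
cyclic and there is no obstruction.

In the second case the triple point is real. Let its weights be $a,b,d$, so that
$a+b+d<1$. The plane $V$ has as coordinates the two periods that vanish at the
collision. As the three points come together, the ratio of these periods tends
to Schwarz's hypergeometric triangle function of the shape of the triple (see
\cite{DM,Thurston}). This function maps the upper half-plane of shapes onto a
spherical triangle in $\PP(V)$ with angles
\[
 \pi(1-a-b),\qquad \pi(1-b-d),\qquad \pi(1-a-d).
\]
Real shapes map to the sides, so the anti-involutions that fix real triples act
as the reflections in the sides. When two weights are equal, their half-twist
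rotates the sphere through the angle at the corresponding vertex, and so adds
the reflection in the bisector of that angle. The type is therefore the
reflection group of the triangle
\[
\begin{array}{ll}
 \bigl(k(a,b),\,k(b,d),\,k(a,d)\bigr)&\text{if $a,b,d$ are distinct,}\\[2pt]
 \bigl(k(a,a),\,k(a,d),\,2\bigr)&\text{if $a=b\ne d$,}\\[2pt]
 \bigl(k(a,a),\,3,\,2\bigr)&\text{if $a=b=d$.}
\end{array}
\]
Call the triple \emph{good} if this triangle is $(2,3,3)$ or $(2,3,5)$. If it is
not good, then the type is $D_{mh}$ with $m\ge2$, or $O_h$.

\begin{proof}[Proof of Theorem~\ref{thm:DM}]
If every triple of weights with sum less than $1$ is good, then all components
are hyperbolic by Theorem~\ref{thm:main}. Suppose that some such triple is not
good. Let these three points coincide at a real point, and take the others real
and generic. There are $N-2\ge5$ distinct points, so the configuration has no
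nontrivial holomorphic automorphism. We obtain a ridge point with $c=1$, of type
$O_h$ or $D_{mh}$, and its component is not hyperbolic.

It remains to find the systems in which all triples with sum less than $1$ are
good. Distinct weights give three distinct values of $k$. Solving \eqref{eq:k}
in each of the three cases above, we find six good triples:
\[
\begin{gathered}
 \bigl(\tfrac16,\tfrac16,\tfrac16\bigr),\quad
 \bigl(\tfrac16,\tfrac16,\tfrac12\bigr),\quad
 \bigl(\tfrac3{10},\tfrac3{10},\tfrac3{10}\bigr),\\
 \bigl(\tfrac16,\tfrac16,\tfrac{19}{30}\bigr),\quad
 \bigl(\tfrac3{10},\tfrac3{10},\tfrac{11}{30}\bigr),\quad
 \bigl(\tfrac{11}{60},\tfrac{19}{60},\tfrac{29}{60}\bigr).
\end{gathered}
\]
The three smallest weights have sum at most $6/N\le6/7$, so they form one of the
first two triples. They cannot form the second, since the remaining weights
would then have sum at least $2$. So the smallest weight is $\frac16$, and it
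occurs $j\ge3$ times.

By the list, any other weight is $\frac12$, or $\frac{19}{30}$, or at least
$\frac23$. The other weights have sum $2-j/6$, and $N\ge7$, so there are at most
two of them.
\begin{itemize}
\item If there are none, then $j=12$.
\item If there is one, it is a multiple of $\frac16$, hence $\frac12$, $\frac23$
or $\frac56$.
\item If there are two, then $j=6$ or $j=5$, and they are $\frac12,\frac12$ or
$\frac12,\frac23$.
\end{itemize}
These are the six systems of Table~\ref{tab:DM}. Each is integral, since
$k(\frac16,\frac16)=k(\frac16,\frac12)=3$ and $k(\frac16,\frac23)=6$, and no
other pair has sum less than $1$. The only triples in them with sum less than
$1$ are the first two good ones.

For these weights $\Gamma$ is arithmetic, with $E=\Q(\sqrt{-3})$
\cite[\S12]{DM}. If no weight is $\frac23$, then all mirrors have order $3$, and
Theorem~\ref{thm:arith}(3) applies.

If some weight is $\frac23$, then the involution fixes the point of that weight,
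so it is conjugate to ordinary complex conjugation. Place this point at $\infty$,
and the point of weight $\frac12$, if there is one, at $0$. The remaining points
are the roots of a real binary form of degree $8$ or $5$. The unstable forms
have codimension at least two, so $\M_\mu^\R$ is connected. It has wall points
of order $6$, where one root lies at $\infty$. By Theorem~\ref{thm:arith} the
trace field is $\Q(e^{\pi i/6})\cap\R=\Q(\sqrt3)$, and the lattice is not
arithmetic.
\end{proof}

\end{document}
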